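\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\cN}{{\cal N}}
\newcommand{\sect}[1]{\bigskip\begin{center}\bf #1\end{center}\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
\bf BARGMANN INEQUALITY AND THE NUMBER OF\\
BOUND STATES FOR COMPLEX POTENTIALS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.}
The number $N(V)$ of eigenvalues and spectral singularities of the half-line Schr\"odinger operator with complex potential is estimated in terms of the Laplace transform of $|V|$. For a continuous weight $w\ge w(0)=1$, the inequality $N(V)\le C\int w|V|$ is shown to hold if and only if $\int_0^\infty dx/(1+\Phi)<\infty$, where $\Phi$ is the greatest convex minorant of $\ln w$. For logarithmically convex weights that majorize some $e^{ax}$ and violate this condition, the asymptotics of the largest possible $N(V)$ is found, with the exact constant. All the examples are dissipative.

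\sect{\S\,1. Introduction}

For a real potential, the number of bound states of the operator $L=-d^2/dx^2+V(x)$ on the half-line with Dirichlet boundary condition is at most $\int x|V|\,dx$. This is the Bargmann inequality [1]. Complex potentials behave differently. Naimark [2] proved that the discrete spectrum is finite when $V$ decays exponentially. Pavlov [3] showed that decay like $\exp(-c\sqrt x)$ is sufficient and that, at least for complex boundary conditions, no smaller power of $x$ will do.

An effective form of Naimark's theorem was obtained by Stepin [4, Theorem 1], who applied the Jensen formula to the analytic continuation of the Jost function. In terms of $M=\int e^{ax}|V|\,dx$, his bound for the number of eigenvalues and spectral singularities is cubic. Frank, Laptev and Safronov [5] proved the bound $M^2/a^2$. For potentials supported in $[0,R]$, Korotyaev [6] obtained the bound $C_1+C_2R\int|V|\,dx$. For Jacobi matrices, a quantitative form of Pavlov's theorem is given in [7]. In the opposite direction, the barrier of height $iM$ on $[0,1]$ has at least $cM/\ln M$ eigenvalues (see [8], [9] and the discussion in [10]).

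Two questions arise. For which weights $w$ in place of $x$ does the Bargmann inequality hold for complex potentials? And when it fails for a weight of at least exponential growth, what is the best bound in terms of $\int w|V|\,dx$? Theorem 2 below answers the first question, with no monotonicity or convexity assumption. Theorem 3 answers the second one asymptotically for logarithmically convex weights. The upper bounds in both theorems come from a single estimate, Theorem 1, which has the same hypothesis as Stepin's and involves no weight.

As in [4]--[6], we count zeroes of the Jost function. The logarithmic term in our estimate has the same origin as the one in the bounds for $\sum\im\sqrt{\lambda_j}$ in [6] (see also [11]). The difference is that we continue the Jost function to a depth which depends on the frequency, and use a test function adapted to that depth. The examples consist of a smooth absorbing layer at the origin, followed by weak real potentials with prescribed scattering data. To construct the latter we use the known reduction to the Zakharov--Shabat system by the Miura map (see [12]).

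The results are stated in \S\,2, and Theorem 1 is proved in \S\,3. Section 4 contains three lemmas on which the examples are based. Theorems 2 and 3 are proved in \S\,5 and \S\,6.

\sect{\S\,2. Statement of main results}

Let $L=-d^2/dx^2+V(x)$ act in ${\rm L}_2(0,\infty)$ with the condition $y(0)=0$; the sum is understood in the sense of forms. In the theorems $V\not\equiv0$ is complex-valued and
\begin{equation}\label{exp}
\int_0^\infty e^{ax}|V(x)|\,dx<\infty\quad\mbox{for some }a>0.
\end{equation}
Let $e(x,k)$ be the solution of $-y''+Vy=k^2y$ asymptotic to $e^{ikx}$ at infinity. The Jost function $e(k)=e_V(k)=e(0,k)$ is analytic for $\im k>-a/2$. Its zeroes in $\mathbb C_+$ are the square roots of the eigenvalues of $L$, counted with algebraic multiplicity, and its real zeroes correspond to spectral singularities (see [2], [4], [6]). We denote by $N(V)$ the number of zeroes in $\overline{\mathbb C}_+$, counted with multiplicity. The letters $c,C$ stand for positive constants, which are absolute unless stated otherwise. Put
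$$
m=\int_0^\infty|V|\,dx,\qquad B=\int_0^\infty x|V|\,dx,
$$
$$
\Lambda(a)=\ln\Big(\frac1m\int_0^\infty e^{ax}|V|\,dx\Big),\qquad
\psi_V(s)=\inf_{a>0}\frac{s+\Lambda(a)}a .
$$

{\bf Theorem 1.} {\it Let $V$ satisfy {\rm(\ref{exp})}. If $B<1$, then $N(V)=0$. If $B\ge1$, then
$$
N(V)\ \le\ \frac m\pi\int_1^{\sqrt B}\frac{\psi_V(s)}{s^2}\,ds\ +\ C\,m\,\psi_V(1).
$$}

The first assertion is classical (cf.\ [13]). The constant $1/\pi$ cannot be reduced, as Theorem 3 and its proof show. Using a single value of $a$ in the definition of $\psi_V$, we get a bound in which the exponential moment enters only through its logarithm.

\medskip

{\bf Corollary 1.} {\it If $B\ge1$, then for every $a>0$
$$
N(V)\ \le\ \frac m{2\pi a}\,\ln B\ +\ \frac{Cm}a\,\big(1+\Lambda(a)\big).
$$}

If $V$ is supported in $[0,R]$, then $\psi_V\le R$, and Theorem 1 gives the bound of [6] up to the value of the constant. For a barrier of fixed height and length $R\to\infty$ added to a fixed potential satisfying (\ref{exp}), Corollary 1 gives $O(R^2)$ in place of the bound $O(R^3/\ln^2R)$ of [10].

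By a {\it weight} we mean a continuous function $w$ on $[0,\infty)$ such that $w\ge w(0)=1$. Every continuous function with positive infimum is comparable to a weight. Let $\Phi$ be the greatest convex minorant of $\ln w$, and set
$$
J_w=\int_0^\infty\frac{dx}{1+\Phi(x)},\qquad
\cN_w(M)=\sup\Big\{N(V):\ \int_0^\infty w|V|\,dx\le M\Big\},
$$
where the supremum is taken over potentials satisfying (\ref{exp}). Unless $\Phi\equiv0$, condition (\ref{exp}) follows from $\int w|V|<\infty$.

\medskip

{\bf Theorem 2.} {\it For every weight $w$,
$$
c\,J_w\ \le\ \liminf_{M\to\infty}\frac{\cN_w(M)}M\ \le\ \sup_{M>0}\frac{\cN_w(M)}M\ \le\ C\,J_w .
$$
Thus the inequality $N(V)\le{\rm const}\int w|V|\,dx$ holds for all $V$ if and only if $J_w<\infty$, and its best constant is comparable to $J_w$.}

\medskip

For example, the inequality holds for $w=\exp(x\ln^\gamma(2+x))$ exactly when $\gamma>1$. One cannot replace $\Phi$ by $\ln w$ in the criterion, even for monotone weights. Indeed, let $y_l=\exp(2^l)$, and let $w$ be nondecreasing with $\ln w=l^2y_l$ on $[y_{l-1}+1,y_l]$, $l\ge1$. Then $\int dx/(1+\ln w)<\infty$. But $\Phi(x)\le l^2x$ on $[0,y_l]$, so that $J_w\ge 2^l/l^2$ for all $l$.

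\medskip

{\bf Theorem 3.} {\it Let $w$ be a weight such that $\ln w$ is convex and $w(x)\ge e^{ax}$ for some $a>0$. Put
$$
J(M)=\int_0^{\sqrt{M/\ln M}}\frac{dx}{1+\ln w(x)} .
$$
Then there is a constant $C_w$ such that, for all large $M$,
$$
\frac M\pi\Big(J(M)-C_w\ln\ln\big(16+J(M)\big)\Big)\ \le\ \cN_w(M)\ \le\ \frac M\pi\Big(J(M)+C_w\Big).
$$}

{\bf Corollary 2.} {\it For $w=e^{ax}$,
$$
\cN_w(M)=\frac M{2\pi a}\,\big(\ln M-\ln\ln M+O(\ln\ln\ln M)\big),\qquad M\to\infty .
$$
For $w=(2+x)^x$ one has $\cN_w(M)\sim\pi^{-1}M\ln\ln M$.}

\medskip

The lower bounds in Theorems 2 and 3 are obtained from compactly supported potentials with $\im V\ge0$, and only eigenvalues are counted in them. So both theorems remain true within the class of dissipative operators. We do not determine the exact best constant in Theorem 2, and we do not know whether the double logarithm in Theorem 3 can be removed.

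\sect{\S\,3. Zeroes of the Jost function}

Write $k=\xi+i\eta$, $r=|k|$, $\eta_-=\max\{-\eta,0\}$ and $u(k)=\ln|e(k)|$. Let $\Pi$ be the union of the half-planes $\eta>-a/2$ over all $a$ with $\Lambda(a)<\infty$. Put
$$
\sigma_0(r)=\min\Big\{\frac m{2r},\ 3\Big(\frac{mB}r\Big)^{1/3}\Big\},\qquad
\sigma(r)=\sigma_0(r)+\ln\Big(1+\frac mr\Big)\le\frac{3m}{2r}.
$$

{\bf Lemma 1.} {\it For $k\in\Pi\setminus\{0\}$,
\begin{equation}\label{jost}
|e(k)-1|\le\frac mr\exp\big(\Lambda(2\eta_-)+\sigma_0(r)\big),\qquad
u(k)\le\Lambda(2\eta_-)+\sigma(r).
\end{equation}
If $\mu\ge m$, $0<|\eta|\le\mu$ and $i\eta\in\Pi$, then
\begin{equation}\label{mean}
\int_{-8\mu}^{8\mu}|u(\xi+i\eta)|\,d\xi\le C\mu\Big(\Lambda(2\eta_-)+\ln\frac{2\mu}{|\eta|}\Big).
\end{equation}}

{\bf Proof.} Let $y(x,k)$ be the solution with $y(0)=0$, $y'(0)=1$. In view of the standard formula $e(k)=1+\int_0^\infty e^{ikx}V(x)y(x,k)\,dx$, both estimates (\ref{jost}) follow from
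$$
|k\,y(x,k)|\le\exp\big(|\eta|x+\sigma_0(r)\big).
$$
The vector $Y=(ky,y')$ satisfies $|Y(0)|=1$ and
$$
Y'=\begin{pmatrix}0&k\\-k&0\end{pmatrix}Y+\begin{pmatrix}0&0\\V/k&0\end{pmatrix}Y .
$$
The first matrix is normal with eigenvalues $\pm ik$, and the second has numerical radius $|V|/2r$. Hence $|Y(x)|\le\exp(|\eta|x+m/2r)$.

On the other hand, iteration of the Volterra equation for $y$ gives, with $x_0=0$,
$$
|ky(x,k)|\,e^{-|\eta|x}\le\sum_{n\ge0}\ \int\limits_{0<x_1<\dots<x_n}\prod_{j=1}^n\min\{x_j-x_{j-1},1/r\}\,|V(x_j)|\,dx_j .
$$
Fix $X>0$. If exactly $p$ of the points lie in $(0,X]$, the product of the first $p$ differences is at most $(X/p)^p\le X^p/p!$. Also $\int_X^\infty|V|\le B/X$. So the sum does not exceed
$$
\sum_{p\ge0}\frac{(mX)^p}{p!^2}\,\exp\frac B{Xr}\ \le\ \exp\Big(2\sqrt{mX}+\frac B{Xr}\Big).
$$
For $X^3=B^2/(mr^2)$ the exponent equals $3(mB/r)^{1/3}$. This proves (\ref{jost}).

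Let ${\cal P}(\xi)$ be the Poisson kernel of the half-plane $\im k>\eta$ at the point $4i\mu$. Then ${\cal P}\le C/\mu$ everywhere and ${\cal P}\ge c/\mu$ for $|\xi|\le8\mu$. The function $e$ is bounded in this half-plane, so (\ref{jost}) gives
$$
\int u\,{\cal P}\,d\xi\ge u(4i\mu)\ge-1,\qquad
\int u_+{\cal P}\,d\xi\le\Lambda(2\eta_-)+C\ln\frac{2\mu}{|\eta|}.
$$
Since $|u|=2u_+-u$, estimate (\ref{mean}) follows.

\bigskip

{\bf Proof of Theorem 1.} If $e(k)=0$ and $\eta\ge0$, the bounded function $f=e(\cdot,k)$ satisfies
$$
f(x)=-\int_0^\infty e^{ik\max\{x,t\}}\,\frac{\sin(k\min\{x,t\})}k\,V(t)f(t)\,dt .
$$
The kernel is bounded by $t$, so $B\ge1$. From now on let $B\ge1$, $S=\sqrt B$ and $\psi=\psi_V$. By Jensen's inequality $\Lambda(a)\ge aB/m$, hence $B\le m\psi(1)$. The assertion is invariant under the substitution $V\mapsto t^2V(tx)$. So we may assume that $\psi(1)=1$, and then $1\le S\le\sqrt m$. Put $\ell=1+\ln m$.

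\smallskip

{\it Choice of the depth.} Let $P(b)=b\Lambda(1/b)$ for $b>0$, and $P(0)=P(+0)$. This function takes values in $[0,\infty]$ and is convex, nonincreasing and lower semicontinuous. We have $\psi(s)=\min_{b\ge0}(sb+P(b))$; let $b(s)$ be a minimizer. It is the slope of a supporting line of the concave function $\psi$ at $s$. Hence $b(s)$ is nonincreasing, $b=\psi'$ almost everywhere, and $b(s)\le\psi(s)/s\le1$ for $s\ge1$. Define a nondecreasing function by
$$
\omega_0(r)=b(S)\ \ (r\le m/S),\quad \omega_0(r)=b(m/r)\ \ (m/S<r\le m),\quad \omega_0(r)=2\ \ (r>m).
$$
Since $P(b(s))s^{-2}=-(\psi(s)/s)'$ almost everywhere and $P(2)\le P(1)\le P(b(1))\le1$, we have
\begin{equation}\label{P}
\int_0^{4m}P(\omega_0)\,dr\le m\frac{\psi(S)}S+m\Big(1-\frac{\psi(S)}S\Big)+3m=4m.
\end{equation}

Fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $[0,1]$ and $\theta(\infty)=1$, such that $t^3\theta'(t)$ is nondecreasing and is constant for $t\ge2$. This constant is at most $8$, so $\theta(3)\ge1/2$. Put
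$$
\omega(r)=\frac1\ell+\int_1^\infty\omega_0(r/t)\,\theta'(t)\,dt=\frac1\ell+b(S)+\int\theta(r/t)\,d\omega_0(t).
$$
The measure $d\omega_0$ is supported in $[m/S,m]$ and has mass at most $2$. Hence $\omega$ is smooth, is constant on $[0,\sqrt m\,]$, is at least $1$ for $r\ge3m$, and satisfies
$$
\frac1\ell+b(S)\le\omega\le\frac1\ell+\omega_0\le3,\qquad 0\le r\omega'\le C,\qquad r^2|\omega''|\le C,\qquad(r^3\omega')'\ge0 .
$$
By (\ref{P}) and the monotonicity and convexity of $P$,
\begin{equation}\label{P2}
\int_0^{4m}P(\omega)\,dr\le4m\int_1^\infty t\,\theta'(t)\,dt\le Cm .
\end{equation}

{\it The test function.} Set
$$
G(k)=1+2\eta\,\omega(r)\quad(\eta\ge0),\qquad G(k)=\big(1+2\eta\,\omega(|\xi|)\big)_+\quad(\eta<0).
$$
The support of $G$ is the set $\eta\ge-h(\xi)$, where $h(\xi)=1/(2\omega(|\xi|))$. It lies in $\Pi$, because $\omega>b(S)$ and $P(b(S))\le\psi(S)\le S$. Moreover,
$$
h\le\ell/2\le m/2,\qquad \Lambda(2h)=P(\omega)/\omega\le\ell S,\qquad h'^2\le C\ell^4/m .
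$$
The function $G$ is $C^1$ across the real axis. So $\Delta G$ is the sum of three measures:

\smallskip

(i) the density $2\eta\,r^{-3}(r^3\omega')'\ge0$ in $\mathbb C_+$;

(ii) the density $2\eta\,\omega''(|\xi|)$ in the strip $-h(\xi)<\eta<0$;

(iii) the positive measure $2\omega(|\xi|)(1+h'^2)\,d\xi$ on the curve $\eta=-h(\xi)$.

\smallskip

Let $\chi\ge0$ be a smooth function equal to $1$ for $r\le4m$ and to $0$ for $r\ge8m$, with $|\nabla\chi|\le C/m$ and $|\Delta\chi|\le C/m^2$. At points of the support of $G$ with $r\ge4m$ we have $2\eta_-\le1$. As $\Lambda(1)=P(1)\le1$, estimate (\ref{jost}) gives $|e(k)-1|\le\frac14\exp\frac98<\frac45$ there. In particular, $\chi G\ge1$ at every zero of $e$ in $\overline{\mathbb C}_+$. Since $\Delta u/2\pi$ is the counting measure of the zeroes,
$$
2\pi N(V)\le\int\chi G\,\Delta u=\int u\,\Delta(\chi G).
$$
In the annulus $4m\le r\le8m$ we have $|u|\le C$ on the support of $G$, and the total variation of $\Delta(\chi G)$ is at most $Cm$. So the annulus contributes at most $Cm$. It remains to integrate $u$ against (i)--(iii) in the disc $r<4m$.

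By (\ref{jost}), the contribution of (i) is at most
$$
6m\int_0^{4m}r^{-2}(r^3\omega')'\,dr=6m\,\big[r\omega'+2\omega\big]_0^{4m}\le Cm .
$$
By (\ref{mean}) and the bound $|\omega''|\le C/m$, the contribution of (ii) is at most
$$
C\int_0^{\ell/2}t\Big(\ell S+\ln\frac{2m}t\Big)dt\le C\ell^3\sqrt m\le Cm .
$$
By (\ref{jost}), the contribution of (iii) is at most
$$
4\Big(1+\frac{C\ell^4}m\Big)\int_0^{4m}\big(P(\omega)+\sigma\omega\big)\,dr .
$$
The term $P(\omega)$ is estimated in (\ref{P2}). The integrals of $\ln(1+m/r)$ over $(0,4m)$, of $3(mB/r)^{1/3}$ over $(0,m/S)$, and of $m/2r$ over $(m,4m)$ are all $O(m)$. Therefore
$$
\int_0^{4m}\sigma\omega\,dr\le Cm+\int_{m/S}^m\frac m{2r}\Big(\frac1\ell+\omega_0\Big)dr\le Cm+\frac m2\int_1^S\frac{\psi(s)}{s^2}\,ds .
$$
The right-hand side is at most $Cm\ell$, so the factor $1+C\ell^4/m$ adds at most $C\ell^5\le Cm$. Altogether $2\pi N(V)\le2m\int_1^S\psi(s)s^{-2}ds+Cm$, as required.

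\sect{\S\,4. Absorbing and reflecting potentials}

In this section $k$ is real and nonzero, except in the proof of Lemma 4. We write $\widehat f(k)=\int e^{2ikx}f(x)\,dx$. For a real $W\in{\rm L}_1(\mathbb R)$, the solution asymptotic to $e^{ikx}$ at $+\infty$ is asymptotic to $\alpha_W(k)e^{ikx}+\beta_W(k)e^{-ikx}$ at $-\infty$. Replacing $k$ by $-k$ conjugates both coefficients, and $|\alpha_W|^2=1+|\beta_W|^2$. Translating $W$ to the right by $y$ preserves $\alpha_W$ and multiplies $\beta_W$ by $e^{2iky}$. If $U$ is supported in $[0,X]$ and $W$ in $[X,\infty)$, then
\begin{equation}\label{glue}
e_{U+W}(k)=\alpha_W(k)\,e_U(k)+\beta_W(k)\,e_U(-k).
\end{equation}
The iteration series for the Jost solution also gives
\begin{equation}\label{lip}
|e_U(k)-e_{\widetilde U}(k)|\le\frac{\|U-\widetilde U\|_1}{|k|}\,\exp\frac{\max\{\|U\|_1,\|\widetilde U\|_1\}}{|k|}.
\end{equation}
Our aim is to make the second term in (\ref{glue}) dominate even though $W$ is very small. Lemma 2 makes the ratio $e_U(k)/e_U(-k)$ small. Lemma 3 allows us to prescribe $\beta_W$. Lemma 4 converts the resulting rotation of the Jost function into eigenvalues.

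\bigskip

{\bf Lemma 2.} {\it Let $p(t)=\exp(1+t-e^t)$ and $U=U_{m,\tau}(x)=i(m/\tau)\,p(x/\tau)$, so that $\|U\|_1=m$. For $k^2\ge Cm/\tau$,
$$
e_U(k)=\exp\Big(-\frac m{2k}+\delta(k)\Big),\qquad|\delta(k)|\le\frac{Cm}{\tau k^2}\Big(1+\frac m{|k|}\Big),
$$
with a continuous function $\delta$.}

\medskip

{\bf Proof.} By scaling we may take $\tau=1$. In the half-strip $\re z\ge0$, $|\im z|\le1$ we have $|U(z)|\le C_0me^{-2\re z}$. Let $\Gamma$ be the curve $z(t)=t+i\gamma(t)\,{\rm sign}\,k$, $t\ge0$, where $\gamma(t)=1-e^{-t}$. On $\Gamma$ consider the equation
$$
g(z)=\int_z^\infty e^{2ik(\zeta-z)}\big(g(\zeta)^2-U(\zeta)\big)\,d\zeta
$$
for continuous functions, with the norm $\sup_te^t|g(z(t))|$. Since $\gamma'(t)=e^{-t}$,
$$
\int_t^\infty e^{-2|k|(\gamma(s)-\gamma(t))}e^{-2s}|z'(s)|\,ds\le\frac{e^{-t}}{|k|}.
$$
Hence for $k^2\ge8C_0m$ the right-hand side is a contraction of the ball of radius $2C_0m/|k|$. Its fixed point satisfies $g'+2ikg+g^2=U$, and $\int_\Gamma g$ is continuous in $k$.

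It follows that $f(z)=\exp(ikz-\int_z^\infty g)$ solves $-f''+Uf=k^2f$ along $\Gamma$, and so extends to an entire solution. The difference $f-e^{ikz}$ and its derivative tend to zero along $\Gamma$. By Gronwall's inequality on vertical segments, they also tend to zero along $\mathbb R_+$. Thus $e_U(k)=\exp(-\int_\Gamma g)$. Integrating the equation for $g$, we find $2ik\int_\Gamma g=im+g(0)-\int_\Gamma g^2$, which gives the result.

\bigskip

The next lemma is a weighted version, for small data, of inverse scattering for Miura potentials (cf.\ [12]). Let $D\subset\mathbb R$ be a closed interval, possibly unbounded, let $w\ge1$ be nondecreasing on $D$, and let $\mu>0$. Denote by ${\cal X}$ the Banach space of real absolutely continuous functions on $\mathbb R$ that vanish outside $D$, with the norm
$$
\|G\|_{\cal X}=\int_Dw\,\big(|G|+|G'|/\mu\big)\,dx .
$$

{\bf Lemma 3.} {\it There is an absolute constant $\varepsilon_0\in(0,1/4)$ with the following property. If $\|G\|_{\cal X}\le\varepsilon_0$, then there is a real potential $W$ supported in $D$ such that
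$$
\beta_W=\widehat G,\qquad\int w|W|\,dx\le4\mu\|G\|_{\cal X}.
$$
If $w=1$ and $D=[X,\infty)$, the same holds with $\beta_W/\alpha_W=\widehat G$ in place of $\beta_W=\widehat G$.}

\medskip

{\bf Proof.} We look for $W=v^2-v'$ with $v\in{\cal X}$. If $f_1'=-ve^{-2ikx}f_2$ and $f_2'=-ve^{2ikx}f_1$, then $y=f_1e^{ikx}+f_2e^{-ikx}$ solves $-y''+Wy=k^2y$. Iterating with the data $(f_1,f_2)=(1,0)$ at $+\infty$, we obtain
\begin{align*}
\beta_W(k)&=\sum_{n\ {\rm odd}}\ \int_{x_1<\dots<x_n}e^{2ik(x_1-x_2+\dots+x_n)}\prod_jv(x_j)\,dx_j,\\
\alpha_W(k)&=1+\sum_{n\ge2\ {\rm even}}\ \int_{x_1<\dots<x_n}e^{2ik(-x_1+x_2-\dots+x_n)}\prod_jv(x_j)\,dx_j .
\end{align*}
The $n$-th term of $\beta_W$ is the Fourier transform of $T_n(v,\dots,v)$, where $T_1v=v$ and
$$
T_n(v_1,\dots,v_n)(x)=\int\prod_{j=1}^nv_j(x+t_j)\,dt_1\dots dt_{n-1}.
$$
The integral is taken over the set $t_1<\dots<t_n$, $t_1-t_2+\dots+t_n=0$. On this set $t_1\le0\le t_n$. So wherever the integrand is nonzero we have $x\in D$ and $w(x)\le w(x+t_n)$. By the Leibniz rule, $T_n$ is an $n$-linear map ${\cal X}^n\to{\cal X}$ of norm at most $1$.

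Consequently $\sum_{n\ge3}T_n(v,\dots,v)$ has Lipschitz constant at most $1/2$ on a ball of absolute radius. By the contraction principle, the equation $\sum_nT_n(v,\dots,v)=G$ has a solution with $\|v\|_{\cal X}\le2\|G\|_{\cal X}\le1$. Since $\sup|v|\le\|v'\|_1\le\mu$, we get $\int w|W|\le2\mu\|v\|_{\cal X}$.

For the last assertion, note that the $n$-th term of $\alpha_W$ is the Fourier transform of a real measure on $[0,\infty)$. This measure is given by an $n$-linear expression in $v$ of norm at most $1$. When $w=1$ and $D=[X,\infty)$, such measures act on ${\cal X}$ by convolution, with norm at most their total variation. Expand $1/\alpha_W$ in a geometric series. Then $\beta_W/\alpha_W$ is the Fourier transform of a power series in ${\cal X}$ with linear term $v$ and majorant $t/(1-2t^2)$. The same contraction argument applies.

\bigskip

{\bf Lemma 4.} {\it Let $V$ be compactly supported, with $\|V\|_1\le\mu$, and let $I_1,\dots,I_n$ be disjoint closed intervals in $(0,\mu]$. Suppose that $e_V\ne0$ on $I_j$ and that a continuous branch of the argument satisfies $|\arg e_V(k)-2x_jk|\le T$ there, with $x_j\ge0$. Then for $0<\lambda\le\mu$ the number of zeroes of $e_V$ in $\mathbb C_+$ is at least
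$$
\frac1\pi\sum_{j=1}^nx_j\big(|I_j|-2\lambda\big)-nT-C\,\frac\mu\lambda\,\ln\frac{2\mu}\lambda .
$$}

{\bf Proof.} Intervals with $|I_j|\le2\lambda$ may be discarded. Choose smooth functions $0\le g_j\le1$ supported in $I_j$, equal to $1$ at distance at least $\lambda$ from its ends, with $\int|g_j'|\le2$ and $|g_j''|\le C\lambda^{-2}$. Let $0\le h\le1$ be a fixed smooth function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Put $G(\xi+i\eta)=h(\eta/\lambda)\sum_jg_j(\xi)$ and $u=\ln|e_V|$. Green's formula and the Cauchy--Riemann equations give, for the zeroes $k_\nu\in\mathbb C_+$,
$$
2\pi\sum_\nu G(k_\nu)=\sum_j\int g_j\,(\arg e_V)'\,d\xi+\iint_{\mathbb C_+}u\,\Delta G\,d\xi\,d\eta .
$$
Integration by parts shows that the $j$-th integral is at least $2x_j(|I_j|-2\lambda)-2T$. By (\ref{mean}), the double integral is bounded in modulus by $C\lambda^{-2}\mu\int_0^\lambda\ln(2\mu/\eta)\,d\eta$. As $G\le1$, the lemma follows.

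\sect{\S\,5. Weights admitting the Bargmann inequality}

Suppose that $\Phi\not\equiv0$. Then $\psi_w(s)=\max\{x:\Phi(x)\le s\}$ is finite, nonnegative and concave for $s\ge0$. By Fubini's theorem,
\begin{equation}\label{Psi}
\Psi(S):=\int_1^S\frac{\psi_w(s)}{s^2}\,ds=\int_0^{\psi_w(S)}\Big(\frac1{\max\{1,\Phi(x)\}}-\frac1S\Big)dx .
\end{equation}

{\bf Statement 1.} {\it If $\Phi\not\equiv0$, $\int w|V|\,dx\le M$ and $B\ge1$, then
$$
N(V)\le\frac m\pi\,\Psi(\sqrt B)+C\psi_w(1)\,M .
$$}

{\bf Proof.} Let $s\ge1$ and $t=s+\ln(M/m)$. A supporting line at the point $\psi_w(t)$ gives $\Phi(x)\ge t+a(x-\psi_w(t))$ with some $a>0$. Hence $\Lambda(a)\le a\psi_w(t)-s$. By this and the concavity of $\psi_w$,
$$
\psi_V(s)\le\psi_w(t)\le\psi_w(s)+\psi_w(1)\ln(M/m).
$$
It remains to apply Theorem 1 and the inequality $m\ln(M/m)\le M$.

\bigskip

An irregular weight may be close to $e^\Phi$ only near a sparse set of points. Reflecting potentials have to be placed at those points, and they may be so weak that the smallness provided by Lemma 2 is not enough. The next statement makes the ratio $e_U(k)/e_U(-k)$ much smaller on a suitable fraction of each dyadic interval. Let $A$ be a large absolute constant, and put
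$$
s_j=2^jA,\qquad K_j=\Big[\frac5{4s_j},\frac7{4s_j}\Big],\qquad\chi_j(k)=\chi(s_j|k|),
$$
where $\chi\in C_0^\infty(1,2)$ is a fixed real function equal to $1$ on $[5/4,7/4]$. The supports of the $\chi_j$ are disjoint. In the rest of this section Lemma 3 is used with weight $1$ and $\mu=1$.

\bigskip

{\bf Statement 2.} {\it Let $2^j\le R_j\le16^j$ for $j=0,\dots,n$. There exist a compactly supported $U$ with $\im U\ge0$ and $\|U\|_1\le2$, and finite unions of closed intervals $E_j\subset K_j$, such that
$$
|E_j|\ge\frac1{200AR_j},\qquad|e_U(k)|<e^{-AR_j}|e_U(-k)|\quad\mbox{for }k\in E_j .
$$}

{\bf Proof.} Fix $0<\delta<\frac18\min_je^{-AR_j}$. Take $U_{1,\tau}$ with large $\tau$ and restrict it to a long interval $[0,X]$. By Lemma 2 and (\ref{lip}), we obtain a potential $U_0$ for which the ratio $\rho(k)=e_{U_0}(k)/e_{U_0}(-k)$ satisfies $|\rho(k)-e^{-1/k}|\le\delta$ on every $K_j$.

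Put $\theta_j=2^j/(16R_j)\le1/16$ and $t_j=1-\theta_j$, and define
$$
Q_j(\zeta)=\exp\Big(-\frac{s_j}2\,\frac{t_j\zeta}{1-t_j\zeta}\Big)=1+\sum_{\nu\ge1}q_{j\nu}\zeta^\nu .
$$
The coefficients are real. Since $\re\frac z{1-z}>-\frac12$ in the unit disc, we have $|q_{j\nu}|\le e^{s_j/4}t_j^\nu$, and so $\sum_\nu|q_{j\nu}|\le16\cdot8^je^{s_j/4}$. If $|\zeta|=1$ and $|\arg\zeta|\le\theta_j$, then $\re(1-t_j\zeta)\ge\theta_j$ and $|1-t_j\zeta|\le2\theta_j$. On this arc, therefore,
$$
|Q_j(\zeta)|\le\exp\Big(-\frac{s_j}2\Big(\frac1{4\theta_j}-1\Big)\Big)\le e^{-AR_j}.
$$

Define real Schwartz functions $G_j$ by $\widehat G_j(k)=\chi_j(k)e^{-1/|k|}$. Rescaling and two integrations by parts give $\|G_j\|_1+\|G_j'\|_1\le Cs_j^2e^{-s_j/2}$. For $d>0$ put
$$
G(x)=\sum_{j=0}^n\sum_{\nu\ge1}q_{j\nu}\,G_j(x-\nu d).
$$
Then $\widehat G(k)=e^{-1/k}(Q_j(e^{2ikd})-1)$ on $K_j$. If $A$ is large, then
$$
\|G\|_1+\|G'\|_1\le C\sum_{j\ge0}8^js_j^2e^{-s_j/4}\le\varepsilon_0/2 .
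$$
Multiply $G$ by a fixed smooth function equal to $0$ for $x\le X$ and to $1$ for $x\ge X+1$. This changes $G$ by $o(1)$ in the above norm as $d\to\infty$. So for large $d$ Lemma 3 provides a real $W$ supported in $[X,\infty)$, with $\|W\|_1\le1$, such that $\varkappa=\beta_W/\alpha_W$ satisfies $|\varkappa-\widehat G|\le\delta$.

Let $E_j=\{k\in K_j:|\arg e^{2ikd}|\le\theta_j\}$. As $d\to\infty$, its measure tends to $1/(32\pi AR_j)$. Apply (\ref{glue}) at $\pm k$ to $U=U_0+W$. Since $|\varkappa|<1$ and $|\rho|\le1/2$, on $E_j$ we get
$$
\Big|\frac{e_U(k)}{e_U(-k)}\Big|=\Big|\frac{\rho+\varkappa}{1+\overline\varkappa\rho}\Big|\le2e^{-1/k}|Q_j(e^{2ikd})|+4\delta<e^{-AR_j}.
$$
By (\ref{lip}), this strict inequality persists when $W$ is cut off sufficiently far to the right.

\bigskip

{\bf Proof of Theorem 2.} If $J_w<\infty$, then $\Phi\not\equiv0$, and both $\Psi(S)$ and $\psi_w(1)$ are at most $2J_w$. So the upper bound follows from Statement 1.

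For the lower bound, put $\Theta=\liminf_{M\to\infty}\cN_w(M)/M$. We first prove that
\begin{equation}\label{sum}
\Theta\ge c\sum_{j=0}^n\frac{x_j}{R_j}\qquad\mbox{whenever}\quad x_j>0,\quad\ln w(x_j)\le R_j,\quad2^j\le R_j\le16^j .
\end{equation}
Take $U$ and $E_j$ from Statement 2, put $\gamma_j=8e^{-AR_j}$, and let $\delta>0$. Let $y$ run over the distinct points among the $x_j$. Apply Lemma 3 to a smooth truncation of the inverse Fourier transform of $\sum_{j:\,x_j=y}\gamma_j\chi_j$. This gives a real compactly supported potential $W_y$, with coefficients $\alpha_y,\beta_y$, such that
$$
\Big|\beta_y-\sum_{j:\,x_j=y}\gamma_j\chi_j\Big|\le\delta,\qquad\|W_y\|_1\le C\sum_{j:\,x_j=y}\gamma_j,\qquad1\le|\alpha_y|\le2 .
$$
As $A$ is large, $\sum_yw(y)\|W_y\|_1\le C\sum_je^{-(A-1)2^j}\le1/2$.

For large $t$, the summands of $V_t=U+\sum_yW_y(\cdot-ty)$ have disjoint supports in $[0,\infty)$. Repeated use of (\ref{glue}) gives, for $k\in E_j$,
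$$
e_{V_t}(k)=e_U(k)\prod_y\alpha_y+\gamma_je^{2iktx_j}\,e_U(-k)\prod_{y<x_j}\overline\alpha_y\prod_{y>x_j}\alpha_y+O(\delta),
$$
where the implied constant does not depend on $t$ or $\delta$. In modulus, the first term is at most a quarter of the second, and the second is at least $\gamma_j\min_{E_j}|e_U(-k)|>0$. We can therefore fix $\delta$ so small that $e_{V_t}\ne0$ and $\arg e_{V_t}(k)=2ktx_j+O(1)$ on $E_j$ as $t\to\infty$. By Lemma 4 with $\mu=3$ and $\lambda=t^{-1/2}$, the potential $V_t$ has at least $\pi^{-1}t\sum_jx_j|E_j|-o(t)$ eigenvalues. So does $t^2V_t(tx)$. By the continuity of $w$,
$$
\frac1t\int_0^\infty w(x)\,|t^2V_t(tx)|\,dx\ \longrightarrow\ \|U\|_1+\sum_yw(y)\|W_y\|_1<3 .
$$
Taking $t=M/3$, we obtain (\ref{sum}).

Now put, for integers $p,l\ge0$,
$$
a_p=2^{-p}\sup\{x:\ln w(x)\le2^p\}\in(0,\infty],\qquad b_l=\max\{a_p:2^l-1\le p\le2^{l+1}-2\}.
$$
For each $l$ choose $p$ at which the maximum is attained, and a point $x>0$ with $\ln w(x)\le2^p$. Set $x_j=x$ and $R_j=2^p$ for all $j$ with $2^{l-1}\le j<2^l$; when $l=0$, do so for $j=0$. These choices are admissible in (\ref{sum}), since $j\le p\le4j$. Taking the supremum over the points and over $n$, we get $\Theta\ge c\sum_l2^lb_l$.

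It remains to bound $J_w$ by this sum, which we may assume to be finite. Let $a_j^*=\sup_{p\ge j}a_p$. Then $\sum_ja_j^*\le2\sum_l2^lb_l$. For every $x$ we have
$$
x\le a_j^*\big(2^j+2\ln w(x)\big),
$$
as one sees by considering the least $p\ge j$ with $\ln w(x)\le2^p$. This inequality says that $\ln w$ lies above an affine function, so it also holds with $\Phi$ in place of $\ln w$. Hence $\Phi(x)\le2^j$ implies $x\le3\cdot2^ja_j^*$. Summing over $j$, we find $J_w\le6\sum_ja_j^*\le C\Theta$.

\sect{\S\,6. Asymptotics of the maximal number of eigenvalues}

{\bf Proof of Theorem 3.} In this section constants may depend on $w$, and $M$ is large. We have $\Phi=\ln w\ge ax$. The function $\psi=\psi_w=\Phi^{-1}$ is concave and unbounded, and $\psi(s)/s$ is nonincreasing and at most $1/a$. Put $\ell=\ln M$, $S=\sqrt{M/\ell}$ and $J=J(M)$, so that $J\le C\ell$. By (\ref{Psi}),
\begin{equation}\label{PJ}
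\Psi(S)=\int_0^{\psi(S)}\frac{dx}{1+\Phi}+O(1)=J+O(1).
\end{equation}
For the second equality, use $\Phi(x)\ge ax$ if $\psi(S)\ge S$, and use $\Phi(x)\ge xS/\psi(S)$ on $[\psi(S),S]$ otherwise.

\smallskip

{\it Upper bound.} Let $\int w|V|\le M$ and $B\ge1$. Then $m+aB\le M$. If $B\le S^2$, the bound follows at once from Statement 1 and (\ref{PJ}). Otherwise $B=tS^2$ with $t>1$, and $m\le M(1-at/\ell)$. The ratio $\Psi(s)/\ln s$ is nonincreasing, so
$$
m\Psi(\sqrt B)\le M\Psi(S)\Big(1-\frac{at}\ell\Big)\Big(1+\frac{2\ln t}\ell\Big)\le M\Psi(S)\,e^{C/\ell}\le M(J+C).
$$
Statement 1 again gives the bound.

\smallskip

{\it Lower bound.} There is nothing to prove if $J$ stays bounded, so let $J\to\infty$. Put $\varepsilon=1/J$ and $m=(1-C_1\varepsilon)M$, where $C_1$ will be chosen below. The other constants in the construction do not depend on $C_1$, since $M/2\le m\le M$ for large $M$. Let $U=U_{m,1/\ell}$. As $w(x)\le1+Cx$ on $[0,1]$,
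\begin{equation}\label{U}
\int_0^1w|U|\,dx\le m(1+C\varepsilon),\qquad\int_1^\infty|U|\,dx=me^{1-M}.
\end{equation}

Set $s_j=10(1+\varepsilon)^j\ln J$ and $k_j=m/s_j$. Let $c_0$ be a small constant, and let $n$ be the largest index with $s_n\le c_0S$ and $\psi(s_n)\ge s_n/\ell$. Then $1\le n\le C\ell^2$. Either $s_{n+1}>c_0S$, or $\psi(s)<s/\ell$ for all $s\ge s_{n+1}$. In both cases $\Psi(S)-\Psi(s_n)\le C$. Also $\Psi(s_0)\le a^{-1}\ln s_0$. Therefore
\begin{equation}\label{range}
\int_{s_0}^{s_n}\frac{\psi(s)}{s^2}\,ds\ge J-C\ln\ln J .
\end{equation}
For $0\le j<n$ put $t_j=s_j(1-C_2s_j^2/S^2)$. Choose first $C_2$ large and then $c_0$ small. Then $t_j\ge s_j/2$, and Lemma 2 gives, for $k_{j+1}\le k\le k_j$,
\begin{equation}\label{abs}
|e_U(k)|\le e^{-t_j}|e_U(-k)|,\qquad1\le|e_U(-k)|\le e^S,\qquad|\arg e_U(-k)|\le S .
\end{equation}

For each of these intervals we place a reflector about as far from the origin as the weight allows. Put
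$$
\gamma_j=8e^{-t_j},\qquad t_j^*=t_j-\ln(J^3s_j),\qquad x_j=(1-\varepsilon)\psi(t_j^*),\qquad\lambda_j=\varepsilon^2k_j .
$$
For large $M$ we have $t_j^*\ge s_j/10$. So the interval $D_j=[(1-\varepsilon)x_j,(1+\varepsilon)x_j]$ lies in $[1,\infty)$, and
\begin{equation}\label{D}
\gamma_jw\le8\varepsilon^3/s_j\ \ \mbox{on }D_j,\qquad\lambda_j\varepsilon x_j\ge c\,\varepsilon^3m\,\frac{\psi(s_j)}{s_j}\ge\frac{cM}{\ell^4}.
\end{equation}
Fix a smooth function $\varrho\ge0$ supported in $[-1,1]$, with $\int\varrho=1$ and $|\widehat\varrho(x)|+|\widehat\varrho\,'(x)|\le C\exp(-|x|^{2/3})$. Any such bump function of Gevrey order less than $3/2$ has this decay. Let $\chi_j$ be the convolution of the indicator of $[k_{j+1}+\lambda_j,k_j-\lambda_j]$ with $\lambda_j^{-1}\varrho(\cdot/\lambda_j)$. It is supported in $[k_{j+1},k_j]$ and equals $1$ on $I_j=[k_{j+1}+2\lambda_j,k_j-2\lambda_j]$. The function $G_j$ defined by $\widehat G_j(k)=\gamma_j\chi_j(|k|)e^{2ikx_j}$ is real and satisfies
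$$
|G_j(x)|+|G_j'(x)|/m\le C\gamma_j\varepsilon k_j\exp\big(-(\lambda_j|x-x_j|)^{2/3}\big).
$$
The integral of the right-hand side is at most $C\gamma_j/\varepsilon$.

Multiply $G_j$ by a cutoff function supported in $D_j$ and equal to $1$ on the middle half of $D_j$, with derivative at most $C/\varepsilon\le m$. Let $G$ be the sum of these products. By (\ref{D}),
$$
\int w\Big(|G|+\frac{|G'|}m\Big)dx\le C\varepsilon^2\sum_j\frac1{s_j}\le C\varepsilon,\qquad
\Big|\widehat G-\sum_j\widehat G_j\Big|\le\exp(-M^{3/5}).
$$
Lemma 3 with $\mu=m$ gives a real $W$, compactly supported in $[1,\infty)$, with $\beta_W=\widehat G$, $|\alpha_W|\le2$ and $\int w|W|\le C\varepsilon m$. Let $V$ equal $U$ on $[0,1]$ and $W$ on $(1,\infty)$. Then $\im V\ge0$. By (\ref{U}), we have $\int w|V|\le m(1+C\varepsilon)\le M$ if $C_1$ is large enough.

From (\ref{glue}), (\ref{lip}), (\ref{U}) and (\ref{abs}) we obtain, for $k\in I_j$,
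$$
e_V(k)=\alpha_W(k)\,e_U(k)+\gamma_je^{2ikx_j}e_U(-k)+O\big(\exp(S-M^{3/5})\big).
$$
By (\ref{abs}), the modulus of the first term is at most a quarter of that of the second. The latter is at least $e^{-S}$, so the remainder is negligible. Hence $e_V\ne0$ and $|\arg e_V(k)-2kx_j|\le S+1$ on $I_j$.

Apply Lemma 4 with $\mu=M$ and $\lambda=\lambda_{n-1}\ge\varepsilon^2m/S$. Its error terms are $O(\ell^3S)=o(M)$. Moreover,
$$
|I_j|-2\lambda\ge(1-12\varepsilon)(k_j-k_{j+1})=(1-12\varepsilon)\,m\int_{s_j}^{s_{j+1}}\frac{ds}{s^2},
$$
and by concavity $\psi(t_j^*)\ge\psi(s)\,t_j^*/s$ for $s_j\le s\le s_{j+1}$. So the number of eigenvalues is at least
$$
\frac{(1-C\varepsilon)M}\pi\int_{s_0}^{s_n}\frac{\psi(s)}{s^2}\Big(1-\varepsilon-\frac{C_2s^2}{S^2}-\frac{\ln(J^3s)}s\Big)ds-o(M).
$$
Recall that $\varepsilon\Psi(S)\le C$, $\psi(s)\le s/a$ and $s_0=10\ln J$. Hence the factor $1-C\varepsilon$ and each of the three subtracted terms change this expression by $O(M)$. By (\ref{range}), it is at least $\pi^{-1}M(J-C\ln\ln J)$. This completes the proof.

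\sect{References}

\begin{enumerate}
\item Bargmann V. \, On the number of bound states in a central field of force // Proc. Nat. Acad. Sci. USA, 1952, V.38, P.961--966.
\item Naimark M. A. \, Investigation of the spectrum and the expansion in eigenfunctions of a nonselfadjoint differential operator of the second order on a semi-axis // Proc. Moscow Math. Soc., 1954, V.3, P.181--270.
\item Pavlov B. S. \, The nonselfadjoint Schr\"odinger operator, I, II // Topics in Mathematical Physics, Consultants Bureau, V.1, 1967; V.2, 1968.
\item Stepin S. A. \, Scattering and bound states for nonselfadjoint Schr\"odinger operator // arXiv:1306.6457.
\item Frank R. L., Laptev A., Safronov O. \, On the number of eigenvalues of Schr\"odinger operators with complex potentials // J. London Math. Soc., 2016, V.94, P.377--390.
\item Korotyaev E. \, Trace formulas for Schr\"odinger operators with complex potentials on half-line // arXiv:1811.09252.
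\item Borichev A., Frank R. L., Volberg A. \, Counting eigenvalues of Schr\"odinger operators with fast decaying complex potentials // arXiv:1811.05591.
\item B\"ogli S., \v Stampach F. \, On Lieb--Thirring inequalities for one-dimensional non-self-adjoint Jacobi and Schr\"odinger operators // J. Spectr. Theory, 2021, V.11, P.1391--1413.
\item Cuenin J.-C. \, Schr\"odinger operators with complex sparse potentials // arXiv:2102.12706.
\item Stepanenko A. \, Bounds for Schr\"odinger operators on the half-line perturbed by dissipative barriers // arXiv:2010.05663.
\item Golinskii L., Stepanenko A. \, Lieb--Thirring and Jensen sums for non-self-adjoint Schr\"odinger operators on the half-line // J. Spectr. Theory, 2023, V.13, P.1345--1391.
\item Frayer C., Hryniv R. O., Mykytyuk Ya. V., Perry P. A. \, Inverse scattering for Schr\"odinger operators with Miura potentials, I. Unique Riccati representatives and ZS-AKNS systems // arXiv:0910.0636.
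\item Kato T. \, Wave operators and similarity for some non-selfadjoint operators // Math. Ann., 1966, V.162, P.258--279.
\end{enumerate}

\end{document}
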